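\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\OO}{\mathrm{O}}

\title{A short proof of the classification of finite groups\\ with a unique real $2$-block%
\thanks{\textbf{2020 MR Subject Classification}\,\, Primary 20C20, 20C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2$-block of a finite group is \emph{real} if complex conjugation permutes its irreducible characters.
Starting from McHugh and Schaeffer Fry's list of the simple groups with only one real $2$-block, Zeng and Jiang determined all finite groups with this property.
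We derive their theorem from the same list by a much shorter argument.
A cancellation in the centre of the group algebra replaces their analysis of almost simple groups, their tensor induction argument and their use of isomorphic blocks.
\end{abstract}

\section{Introduction}

Complex conjugation permutes the $2$-blocks of a finite group, and the blocks that it fixes are called \emph{real}.
The principal block is one of them, and it is natural to ask when there is no other.
Harris \cite{harris85} described the groups that have just one block altogether.
McHugh and Schaeffer Fry \cite{mchugh26} found the quasi-simple groups with just one real $2$-block.
Building on both results, Zeng and Jiang \cite{zeng26} answered the question for all finite groups.
The purpose of this paper is to give a short proof of their theorem.

We need some terminology.
The \emph{components} of a finite group $H$ are its subnormal quasi-simple subgroups, and the \emph{type} of a component $L$ is the simple group $L/\ZZ(L)$.
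A group $H$ with $\OO_{2'}(H)=1$ is \emph{$2$-constrained} if $\CC_H(\OO_2(H))\leq \OO_2(H)$.
Put
\[
\mathcal{S}=\{M_{11},\ M_{23},\ \mathrm{PSL}_3(3),\ \mathrm{PSU}_3(3)\}.
\]

\begin{mainthm}[{\cite{zeng26}}]\label{thmA}
For a finite group $G$, put $N=\OO^{2'}(G)$ and $T=N/\OO_{2'}(N)$.
The principal block is the only real $2$-block of $G$ if and only if both of the following conditions are satisfied.
\begin{enumerate}[\rm (1)]
\item The class size $|x^N|$ is odd for every $x\in \OO_{2'}(N)$.
\item There is a decomposition $T=E\times H$ in which
\begin{enumerate}[\rm (i)]
\item $E$ is a direct product, possibly empty, of groups from $\mathcal{S}$;
\item $H$ is $2$-constrained, or each component of $H$ has type $M_{22}$ or $M_{24}$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

We shall also see that condition (1) just says that $\OO_{2'}(N)\leq \ZZ(N)$.

Most of the work in \cite{zeng26} goes into constructing real-valued irreducible characters of $G$ above suitable characters of a normal subgroup.
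This takes a case analysis of the almost simple groups, with Deligne--Lusztig theory and computer calculations \cite[Theorem 3.5]{zeng26}, and a tensor induction argument \cite[Lemma 2.2, Theorem 4.4]{zeng26}.
We work with block idempotents instead, and never extend or induce a character.
If $G$ has a unique real $2$-block, then no non-principal block of a normal subgroup is $G$-conjugate to its complex conjugate (Lemma \ref{lem:normal}).
This one fact controls the components, the subgroup $\OO_{2'}(N)$ and the factor $E$.
The cancellation that proves it also takes us from $N$ back to $G$ (Lemma \ref{lem:odd index}), a step for which \cite{zeng26} uses the Feit--Thompson theorem and the Alperin--Dade correspondence.

Lemma \ref{lem:normal} is not new: it follows from a theorem of Gow and Murray on weakly regular blocks \cite[Theorem 4(i)]{gow21}.
We prove it directly in a few lines.
The device of cancelling conjugate pairs modulo $2$ is familiar from their work \cite{gow88,gow00,gow21}.
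From \cite{zeng26} we keep the reduction from $G$ to $T$, and the idea of placing complex conjugate characters on two interchanged simple factors.
As in \cite{zeng26}, the list of simple groups with a unique real $2$-block is taken from \cite{mchugh26}, and it depends on the classification of finite simple groups.
Beyond this list, we use only textbook results and tabulated data on its six members.
In particular, we include a proof of the part of Harris' theorem that we need.

Section 2 fixes notation and records the quoted facts.
Section 3 relates the real blocks of a group to those of its normal subgroups and central quotients.
Theorem \ref{thmA} is proved in Section 4.

\section{Preliminaries}

All groups are finite, and all blocks are $2$-blocks.
For components and the generalized Fitting subgroup $\mathrm{F}^*(G)$, see \cite[Section 6.5]{kurzweil04}.

\subsection{Conjugacy classes}

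The following elementary observation will be used in both directions of the proof.

\begin{lem}\label{lem:inverted}
Suppose that $G=\OO^{2'}(G)$, and that $K$ is a non-central normal subgroup of $G$ of odd order.
Then some $t\in G$ induces an automorphism of order $2$ on $K$ and inverts an element $y\neq 1$ of $K$.
Moreover, $|y^G|$ is even.
\end{lem}
\begin{proof}
The quotient $G/\CC_G(K)$ is non-trivial, so it has even order.
Let $t$ map to an involution in it, choose $x\in K$ with $x^t\neq x$, and put $y=x^{-1}x^t$.
Then $y^t=y^{-1}\neq y$, so inversion splits $y^G$ into pairs.
\end{proof}

\subsection{Blocks}

Our reference is \cite[Chapters 3 and 9]{navarro98}.
Let $k$ be an algebraic closure of $\mathbb{F}_2$.
We identify each block $B$ of $G$ with its primitive idempotent in $\ZZ(kG)$.
Its central character $\omega_B\colon \ZZ(kG)\to k$ is the algebra homomorphism for which $(z-\omega_B(z))B$ is nilpotent for all $z\in\ZZ(kG)$.
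It takes the value $1$ on $B$ and $0$ on the other blocks.
The central character of the principal block $B_0(G)$ is the augmentation map $\varepsilon$.

Let $z\mapsto z^\circ$ be the $k$-linear map on $kG$ that extends $g\mapsto g^{-1}$.
It restricts to an automorphism of $\ZZ(kG)$, and $\Irr(B^\circ)=\{\overline{\chi}:\chi\in\Irr(B)\}$.
Thus $B$ is real exactly when $B^\circ=B$.
For every block $B$ we have
\begin{equation}\label{eq:dual}
\omega_B(z^\circ)=\omega_{B^\circ}(z)\qquad\text{for all } z\in \ZZ(kG).
\end{equation}
If $K\unlhd G$, then $G/K$ permutes the blocks of $K$.
This action fixes $B_0(K)$ and commutes with $\circ$.
The orbit sums are orthogonal idempotents of $\ZZ(kG)$ with sum $1$.

We shall use the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item The blocks of $G_1\times G_2$ are the products $B_1\otimes B_2$ of blocks of the factors, and $\chi_1\times\chi_2$ lies in $B_1\otimes B_2$ when $\chi_i\in\Irr(B_i)$.
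Hence $B_1\otimes B_2$ is real (respectively, principal) if and only if both $B_1$ and $B_2$ are.
\item If $Z$ is a central $2$-subgroup of $G$, then the natural map $kG\to k[G/Z]$ induces a bijection on blocks \cite[Theorem 9.10]{navarro98}.
\item Every block idempotent is supported on elements of odd order (Osima; see \cite[Chapter 3]{navarro98}).
\item If $B$ covers a block $b$ of a normal subgroup, then every character in $\Irr(b)$ lies under some character in $\Irr(B)$ \cite[Theorem 9.4]{navarro98}.
\end{enumerate}

\subsection{Simple groups}

We need the theorem of McHugh and Schaeffer Fry only for simple groups.

\begin{thm}[{\cite[Theorem 1.1]{mchugh26}}]\label{thm:simple}
The non-abelian simple groups with a unique real block are $M_{22}$, $M_{24}$ and the four groups in $\mathcal{S}$.
\end{thm}

The following well-known properties of these six groups can be read from \cite{atlas}.
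\begin{enumerate}[label=(S\arabic*)]
\item Each $S\in\mathcal{S}$ has trivial Schur multiplier.
It has an irreducible character $\alpha$ of $2$-defect zero, hence outside $B_0(S)$, which every non-inner automorphism of $S$ sends to $\overline{\alpha}$.
\item If $S$ is $M_{22}$ or $M_{24}$, then $S$ has only one block, $|\mathrm{Out}(S)|\leq 2$, and no non-trivial element of odd order in $S$ centralizes a Sylow $2$-subgroup.
\end{enumerate}
In (S1), the groups $M_{11}$ and $M_{23}$ have no non-inner automorphisms, and $\alpha$ has degree $16$ and $896$ respectively.
For $\mathrm{PSL}_3(3)$ and $\mathrm{PSU}_3(3)$ the degrees are $16$ and $32$.
In these two cases $\mathrm{Out}(S)$ has order $2$ and is generated by the inverse-transpose map, which acts on $\Irr(S)$ as complex conjugation.

\section{Real blocks}

The first two lemmas rest on the same remark: in characteristic $2$, a linear form that agrees on $f$ and $f^\circ$ vanishes on $f+f^\circ$.

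\begin{lem}[{cf.\ \cite[Theorem 4(i)]{gow21}}]\label{lem:normal}
Suppose that $G$ has a unique real block, and let $K\unlhd G$.
If a block $b$ of $K$ is $G$-conjugate to $b^\circ$, then $b=B_0(K)$.
In particular, every subnormal subgroup of $G$ has a unique real block.
\end{lem}
\begin{proof}
Suppose that $b\neq B_0(K)$, and let $e$ be the sum of the distinct $G$-conjugates of $b$.
Then $e^\circ=e$ and $\varepsilon(e)=0$.
So $e$ is a sum of non-principal blocks of $G$, and $\circ$ permutes these without fixed points.
Hence $e=f+f^\circ$ for some $f\in\ZZ(kG)$.
As $e\in kK$, this equation persists when we delete from $f$ all terms outside $K$.
We may therefore take $f$ to be a $G$-invariant element of $\ZZ(kK)$.
Since $b^\circ$ is $G$-conjugate to $b$, we then have $\omega_{b^\circ}(f)=\omega_b(f)$, and \eqref{eq:dual} gives the contradiction
\[
1=\omega_b(e)=\omega_b(f)+\omega_{b^\circ}(f)=0.
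\]
The last assertion follows by applying the case $b=b^\circ$ along a subnormal series.
\end{proof}

The next statement is part of \cite[Lemma 3.2(2)]{zeng26}.
See \cite[Theorem 4(ii)]{gow21} and \cite[Lemma 2.7]{ruhstorfer26} for related results.

\begin{lem}\label{lem:odd index}
Let $N\unlhd G$ have odd index.
If $N$ has a unique real block, then so has $G$.
\end{lem}
\begin{proof}
Let $B$ be a real block of $G$.
There is exactly one $G$-orbit of blocks of $N$ whose sum $e$ satisfies $\omega_B(e)=1$.
By \eqref{eq:dual}, this orbit is stable under $\circ$.
Its length is odd, so it contains a real block.
Therefore $e=B_0(N)$.

As $G/N$ has odd order, no conjugacy class of $G$ outside $N$ is its own inverse.
Since $B=B^\circ$, we can thus write
\[
B=z+f+f^\circ\qquad\text{with } z\in\ZZ(kG)\cap kN \text{ and } f\in\ZZ(kG).
\]
Both $\omega_B$ and $\varepsilon$ vanish on $f+f^\circ$.
They also agree on $z$, because $(z-\varepsilon(z))e$ is nilpotent and $\omega_B(e)=1$.
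Hence $\varepsilon(B)=\omega_B(B)=1$, and $B$ is principal.
\end{proof}

Central quotients are handled in the usual way (compare \cite[Theorem 3.4]{zeng26}).

\begin{lem}\label{lem:central}
For $Z\leq\ZZ(G)$, the groups $G$ and $G/Z$ have the same number of real blocks.
\end{lem}
\begin{proof}
The natural map $kG\to k[G/Z]$ commutes with $\circ$.
By (B2), we may therefore factor out $\OO_2(Z)$ and assume that $|Z|$ is odd.
Then $e=\sum_{z\in Z}z$ is a central idempotent fixed by $\circ$, and the natural map restricts to an isomorphism $kGe\to k[G/Z]$.
If $B$ is a real block of $G$ and $z\in Z$, then $\omega_B(z)=\omega_B(z)^{-1}$ by \eqref{eq:dual}, so $\omega_B(z)=1$.
Thus $\omega_B(e)=1$, and all real blocks of $G$ lie in $kGe$.
\end{proof}

\section{Proof of the main result}

We begin with the two consequences of Lemma \ref{lem:normal} that give the necessity of the conditions.

\begin{thm}\label{thm:split}
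Suppose that $G=\OO^{2'}(G)$ has a unique real block, and let $K\unlhd G$.
\begin{enumerate}[\rm (1)]
\item If $|K|$ is odd, then $K\leq\ZZ(G)$.
\item If $K$ is a direct product of groups from $\mathcal{S}$, then $G=K\times\CC_G(K)$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case we assume that the conclusion fails, and find $t\in G$ and $\theta\in\Irr(K)$ outside $B_0(K)$ with $\theta^t=\overline{\theta}$.
The block of $\theta$ then contradicts Lemma \ref{lem:normal}.

(1) Take $t$ and $y$ as in Lemma \ref{lem:inverted}.
The map $x\mapsto (x^t)^{-1}$ permutes the conjugacy classes of $K$ and fixes those of $1$ and $y$.
By Brauer's permutation lemma \cite[Theorem 6.32]{isaacs76}, the corresponding permutation $\theta\mapsto\overline{\theta^t}$ of $\Irr(K)$ has equally many fixed points.
So it fixes some $\theta\neq 1_K$.
As $|K|$ is odd, $1_K$ is the only irreducible character in $B_0(K)$.

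(2) Since $\ZZ(K)=1$, our assumption means that $G/K\CC_G(K)$ is non-trivial, and so it has even order.
Let $t$ map to an involution in this quotient.
Then $t^2$ induces an inner automorphism of $K$, while $t$ does not.
Hence $K$ has a simple factor $S$ such that either $S^t\neq S$, or $t$ induces a non-inner automorphism of $S$.
Take $\alpha\in\Irr(S)$ as in (S1), and regard it as a character of $K$ that is trivial on the other factors.
Put
\[
\theta=\begin{cases}
\alpha\cdot\overline{\alpha}^{\,t} & \text{if } S^t\neq S,\\
\alpha & \text{if } S^t=S.
\end{cases}
\]
Then $\theta$ is irreducible, and it lies outside $B_0(K)$ by (B1).
We have $\theta^t=\overline{\theta}$, in the first case because $t^2$ fixes $\overline{\alpha}$, and in the second by (S1).
\end{proof}

For sufficiency we need one direction of Harris' theorem \cite[Theorem 1]{harris85}, which we prove for completeness.

\begin{lem}[Harris]\label{lem:harris}
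If $\OO_{2'}(H)=1$ and every component of $H$ (if any) has type $M_{22}$ or $M_{24}$, then $H$ has only one block.
\end{lem}
\begin{proof}
Let $F=\mathrm{F}^*(H)$, and let $P$ be a Sylow $2$-subgroup of $F$.
Then $\CC_H(F)=\ZZ(F)$ is a $2$-group, and $F/\ZZ(F)$ is a direct product of a $2$-group and copies of $M_{22}$ and $M_{24}$.
By (S2), (B1) and (B2), $F$ has only one block.

Suppose that $x\in\CC_H(P)$ has odd order, and let $L$ be a component of $H$.
Then $x$ centralizes $P\cap L$, which is a non-central Sylow $2$-subgroup of $L$.
As distinct components commute, $L^x=L$.
By (S2), the automorphism of $L/\ZZ(L)$ induced by $x$ is inner, and then trivial.
Since $L$ is perfect, $x$ centralizes $L$.
It also centralizes $\OO_2(H)\leq P$.
Thus $x\in\CC_H(F)$, and so $x=1$.

Consequently, every $P$-orbit of non-trivial elements of odd order in $H$ has even length.
Each orbit lies in a single coset of $F$, so its sum maps to $0$ in $k[H/F]$.
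By (B3), the image in $k[H/F]$ of any block $B$ of $H$ is therefore a scalar, namely $0$ or $1$.
Now $B$ covers the only block of $F$, so by (B4) it contains a character with $F$ in its kernel.
Hence the image of $B$ is not $0$.
It follows that $\varepsilon(B)=1$, and $B$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Note that $\OO^{2'}(N)=N$, $\OO^{2'}(T)=T$ and $\OO_{2'}(T)=1$.
By Lemma \ref{lem:inverted}, condition (1) is equivalent to $\OO_{2'}(N)\leq\ZZ(N)$.

Suppose that $G$ has a unique real block.
Then so has $N$, by Lemma \ref{lem:normal}.
Theorem \ref{thm:split}(1) gives $\OO_{2'}(N)\leq\ZZ(N)$, which is condition (1), and Lemma \ref{lem:central} shows that $T$ has a unique real block.
If $L$ is a component of $T$, then $L/\ZZ(L)$ has a unique real block by Lemmas \ref{lem:normal} and \ref{lem:central}, so it is one of the six groups in Theorem \ref{thm:simple}.
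Let $E\unlhd T$ be the product of the components whose type lies in $\mathcal{S}$.
These components are simple by (S1), so the product is direct.
Theorem \ref{thm:split}(2) now gives $T=E\times H$ with $H=\CC_T(E)$.
Any component of $H$ is a component of $T$ not contained in $E$, and so has type $M_{22}$ or $M_{24}$.
If there is none, then $\mathrm{F}^*(H)=\OO_2(H)$ and $H$ is $2$-constrained.
This proves (2).

Conversely, suppose that (1) and (2) hold.
We have $\OO_{2'}(H)=1$.
If $H$ is $2$-constrained, then it has no components, since components centralize $\OO_2(H)$.
So in either case of (ii), Lemma \ref{lem:harris} shows that $H$ has only one block.
By Theorem \ref{thm:simple} and (B1), $T=E\times H$ has a unique real block.
As $\OO_{2'}(N)$ is central in $N$, the same holds for $N$ by Lemma \ref{lem:central}, and then for $G$ by Lemma \ref{lem:odd index}.
\end{proof}

\end{document}
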